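# Large gap asymptotics at critical bulk points of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the large gap asymptotics, with the constant term and to all orders, for the Painlevé II hierarchy kernels of every order, with an arbitrary root singularity. For the Hastings–McLeod kernels we obtain a formula that is uniform in the Painlevé variable on the whole real line. As a consequence we evaluate the constant in the left tail of the higher-order Airy determinants.

## 1. Introduction

### 1.1 Previous results

The kernel $K_{\rm PII}(u,v;x)$ governs unitary ensembles at an interior point where the eigenvalue density vanishes quadratically. Let $F_2$ be the Tracy–Widom distribution. Bothner and Its [BI] proved that, for $x$ in compact sets,

$$\log\det(I-K_{\rm PII})_{(-s,s)}=-\tfrac23s^6-xs^4-\tfrac12x^2s^2-\tfrac34\log s-\log F_2(x)-\tfrac16\log2+3\zeta'(-1)+O(s^{-1}).\tag{1}$$

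Xu and Dai [XD, Theorem 5] extended this, through the constant term and for fixed $x$, to ensembles with a factor $|\det M|^{2\alpha}$. To our knowledge these are the best results available. They cover neither interior zeros of order $2k\ge4$ nor unbounded $x$. Higher-order *edge* points lead to different kernels, treated in [CIK, DLXYZ].

Cafasso, Claeys and Girotti [CCG] studied the higher-order Airy determinants, which generalize $F_2$. They left open the multiplicative constant in the left tail for $k\ge2$.

### 1.2 The kernels

Fix $\alpha>-\frac12$, $k\ge1$ and $d=2k+1$. Let $\mathcal P$ be the convex cone of real polynomials of odd degree at most $d$ with positive leading coefficient. Let $\sigma_j$ be the Pauli matrices. With principal branches, put

$$w(z)=(z^2)^\alpha,\quad h_a(z)=\frac1{2\pi i}\int_{-a}^a\frac{w(u)\,du}{u-z},\quad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad E(z)=\begin{cases}(-iz)^{-\alpha\sigma_3},&z\in\mathbb C_+,\\ J(iz)^{-\alpha\sigma_3},&z\in\mathbb C_-.\end{cases}$$

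For $a\ge0$ and $0<\delta\le\pi/(2d)$, the *lens* is $\{|\arg(z-a)|<\delta\}\cup\{|\arg(-z-a)|<\delta\}$. Let $L_a=\left(\begin{smallmatrix}1&0\\\mp1/w&1\end{smallmatrix}\right)$ in the part of the lens lying in $\mathbb C_\pm$, and $L_a=I$ elsewhere. Lines and rays are oriented from left to right.

**Model problem.** Given $\theta\in\mathcal P$, find a $2\times2$ matrix $\Phi$, analytic in $\mathbb C\setminus\mathbb R$, such that:

1. $\Phi\left(\begin{smallmatrix}1&-h_a\\0&1\end{smallmatrix}\right)$ is analytic in $|z|<a$ for every $a>0$. Thus $\Phi_+=\Phi_-\left(\begin{smallmatrix}1&w\\0&1\end{smallmatrix}\right)$ on $\mathbb R$, and the first column $\phi$ of $\Phi$ is entire.
2. $M:=\Phi L_0E^{-1}e^{i\theta\sigma_3}=I+O(1/z)$ as $z\to\infty$.

By Lemma 1 there is a unique solution. Define

$$K_\theta(u,v)=|uv|^\alpha\,\frac{\phi_1(v)\phi_2(u)-\phi_2(v)\phi_1(u)}{2\pi i(u-v)},\qquad D_s(\theta)=\det(I-K_\theta)_{L^2(-s,s)}.$$

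The matrix $M$ jumps only on the four boundary rays of the lens. For $\pm\operatorname{Re}z>0$ the jumps are

$$\begin{pmatrix}1&0\\e^{\mp i\pi\alpha+2i\theta}&1\end{pmatrix}\ \text{in }\mathbb C_+,\qquad\begin{pmatrix}1&-e^{\pm i\pi\alpha-2i\theta}\\0&1\end{pmatrix}\ \text{in }\mathbb C_-.\tag{2}$$

These are the Hastings–McLeod Stokes data. For $\theta=\frac43z^3+xz$, $K_\theta$ is the kernel of [CKV, XD]. If also $\alpha=0$, it is $K_{\rm PII}$; the $\Psi$-function of [BI] differs from ours by conjugation with $\operatorname{diag}(1,-i)$. Degree $2k+1$ gives the Painlevé II hierarchy kernels associated with an interior zero of order $2k$; see [K, §6.5.1].

The jumps (2) are exponentially close to $I$ at infinity. Hence $M$ has an expansion $I+M_1/z+\cdots$, which does not depend on the angle or the vertices of the lens. Write $\langle f\rangle$ for the coefficient of $z^{-1}$ in an expansion at infinity. The Jimbo–Miwa–Ueno form [JMU] and the tau function are

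$$\omega_\theta(\dot\theta)=-i\big\langle\dot\theta\operatorname{tr}(M^{-1}M'\sigma_3)\big\rangle,\qquad\log\tau(\theta)=\int_{[z,\theta]}\omega .\tag{3}$$

The integral is along the segment in $\mathcal P$ from the polynomial $z$ to $\theta$. We show in §5 that $\omega=d\log\tau$, and that $\tau(\theta+xz)\sim x^{\alpha^2}$ as $x\to+\infty$.

The *Hastings–McLeod case* is

$$\alpha=0,\qquad\theta_x(z)=\frac{4^k}{2k+1}z^{2k+1}+\sum_{j=1}^{k-1}t_jz^{2j+1}+xz,\qquad t_j\in\mathbb R\text{ fixed}.\tag{4}$$

In this case $\tau(\theta_x)$ equals the higher-order Airy determinant $F(x)$ of [CCG] (see §5). This is the determinant on $L^2(x,\infty)$ with kernel $\int_0^\infty \mathrm A(u+t)\mathrm A(v+t)\,dt$, where $\mathrm A(u)=\frac1\pi\int_{\mathbb R+i}e^{2i\theta_u(z)}dz$. For $k=1$, $F=F_2$.

### 1.3 New results

Expand $\theta=\sum_{j=0}^dc_jT_j$ in Chebyshev polynomials, and let $U_j$ be those of the second kind. With sums over $j\ge1$, put

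$$\|\theta\|=\sum|c_j|,\qquad q=\sum c_jU_{j-1},\qquad p=\sum jc_jT_j,$$

$$\mathcal A(\theta)=-\frac12\sum jc_j^2+2\alpha q(0)-\frac18\log\big[(q(1)-\alpha)(q(-1)-\alpha)\big],\qquad\chi_\alpha=\log\frac{G(\alpha+\frac12)G(\alpha+\frac32)}{(2\pi)^\alpha}.$$

Here $G$ is Barnes' function, and $\chi_0=\frac1{12}\log2+3\zeta'(-1)$. For $0<\nu\le1$ define the convex cone

$$\mathcal C_\nu=\Big\{\theta\in\mathcal P:\ p(u)/u\ge\nu\sum|c_j||u|^{j-1}\ \text{ for all real }|u|\ge1\Big\}.$$

**Theorem A.** Fix $\nu$ and an integer $m\ge2$. Uniformly for $\theta\in\mathcal C_\nu$, as $\|\theta\|\to\infty$,

$$\log D_1(\theta)=\mathcal A(\theta)-\log\tau(\theta)+\chi_\alpha+\sum_{n=2}^{m-1}\mathcal E_n(q)+O(\|\theta\|^{-m}).$$

Each $\mathcal E_n$ is a polynomial in $\alpha$, $1/q(\pm1)$ and the Taylor coefficients of $q$ at $\pm1$. It is homogeneous of degree $-n$ in $q$ and is computed by finitely many residues.

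Write $\theta^s(z)=\theta(sz)$.

**Corollary.** Let $\theta\in\mathcal P$ have degree $2k+1$. As $s\to\infty$, locally uniformly in its coefficients,

$$\log D_s(\theta)=\mathcal A(\theta^s)-\alpha^2\log s-\log\tau(\theta)+\chi_\alpha+O(s^{-4k-2}).$$

The remainder has a complete expansion in powers of $1/s$. If $\alpha=0$, the same holds for the interval $(sa-s,sa+s)$, for any fixed real $a$, with $\theta^s$ replaced by $\theta(s(z+a))$.

In particular $\log D_s\sim-cs^{4k+2}$ with $c>0$. This confirms the Forrester–Chen–Eriksen–Tracy conjecture, recalled in [BI], for these kernels at every order. For $k=1$ and $\alpha=0$ it sharpens (1) to

$$\log\det(I-K_{\rm PII})_{(-s,s)}=-\tfrac23s^6-xs^4-\tfrac12x^2s^2-\tfrac14\log(2s^3+xs)-\log F_2(x)+\chi_0+O(s^{-6}).$$

The next two theorems concern the case (4). Define the polynomial $\mu(s)=\binom{2k}ks^{2k}+\cdots$ by

$$x+\mu(s)=\frac1\pi\int_0^\pi\theta_x'(s\cos t)\,dt .$$

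For large $s$ put

$$y=(x+\mu(s))\Big(\frac{2s}{\mu'(s)}\Big)^{1/3},\qquad\mathcal S(s,x)=\int_0^su\,(x+\mu(u))^2du,$$

$$\mathcal H(s,x)=\frac{y^3}6-\mathcal S(s,x)-\frac1{12}\log\frac{s^2\mu'(s)}2+\zeta'(-1)-\log F(x).$$

For $k=1$, $\mu=2s^2$ and $y=2^{-1/3}(x+2s^2)$. The following theorem is new even in that case.

**Theorem B.** (a) There are $s_0,y_0$ such that, uniformly for $s\ge s_0$ and $y\ge y_0$,

$$\log D_s(\theta_x)=-\mathcal S(s,x)-\tfrac14\log\big(s(x+\mu(s))\big)-\log F(x)+\chi_0+O(y^{-3}+s^{-4k-2}).$$

(b) As $s\to\infty$, uniformly for **all** $x\in\mathbb R$,

$$\log D_s(\theta_x)=2\log F_2(-y)+\mathbf 1_{y>0}\,\mathcal H(s,x)+o(1).$$

**Theorem C.** For large negative $x$, let $b=b(x)$ be the positive solution of $\mu(b)=-x$. As $x\to-\infty$,

$$\log F(x)=-\mathcal S(b,x)-\frac1{12}\log\frac{b^2\mu'(b)}2+\zeta'(-1)+o(1).$$

If all $t_j=0$, this reads

$$\log F(x)=-\frac{k^2\binom{2k}k^{-1/k}}{(k+1)(2k+1)}|x|^{2+\frac1k}-\frac{2k+1}{24k}\log|x|+\zeta'(-1)-\frac{\log k}{12}+\frac1{24k}\log\binom{2k}k+o(1).$$

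*Remark.* The leading term agrees with [CCG]. The arXiv version of that paper gives $-\frac12$ as the coefficient of $\log|x|$ for $k\ge2$, which disagrees with Theorem C. Here is an independent formal check, not used below. For $k=2$, $t_1=0$ and $t=-x$, one has $(\log F)''=-\mathsf u(t)^2$, where $\mathsf u''''-10\mathsf u\mathsf u'^2-10\mathsf u^2\mathsf u''+6\mathsf u^5=t\mathsf u$. Substitution gives $\mathsf u^2=(t/6)^{1/2}-\frac5{48}t^{-2}+\cdots$, which matches our coefficient $-\frac5{48}$.

### 1.4 Results quoted

Besides standard Riemann–Hilbert (RH) theory and classical special function asymptotics, we use three results.

**(Q1)** [DKV, Theorem 1 and Remark 2]. For the kernel
$$\frac{|uv|^\alpha}{u^\alpha v^\alpha}\frac{\sqrt u\sqrt v}2\,\frac{J_{\alpha+1/2}(u)J_{\alpha-1/2}(v)-J_{\alpha-1/2}(u)J_{\alpha+1/2}(v)}{u-v},$$
the logarithm of the determinant on $(-s,s)$ is $-\frac{s^2}2+2\alpha s-(\frac14+\alpha^2)\log s+\chi_\alpha+O(1/s)$.

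**(Q2)** [DIK, BBD]. As $y\to+\infty$, $\log F_2(-y)=-\frac{y^3}{12}-\frac18\log y+\frac1{24}\log2+\zeta'(-1)+o(1)$.

**(Q3)** [CCG, Theorem 1.1 and Proposition 2.2]. In the case (4), $F>0$, $F(+\infty)=1$ and $(\log F)'=2i(M_1)_{11}$.

Deforming the phase to a linear one is an idea of [BI], who apply it to an auxiliary cubic sine kernel. We apply it to the Painlevé kernel itself. Lemma 1 follows the vanishing lemma method of [DKMVZ, CKV]. Lemma 2 is a computation with integrable operators in the style of [IIKS] and [BI, §18]. The steepest descent method is due to Deift and Zhou [DZ], and the Bessel and Airy parametrices are those of [KMVV, DKMVZ].

## 2. The model problem

**Lemma 1.** The model problem has a unique solution, and $\det\Phi=1$. Along any closed segment $\theta_t$ in $\mathcal P$, both $\phi$ (locally uniformly) and the expansion of $M$ at infinity depend smoothly on $t$.

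*Proof.* Uniqueness and $\det\Phi=1$ follow from Liouville's theorem.

Replace $M$ in a disc $|z|<a$ by $\Phi\left(\begin{smallmatrix}1&-h_{2a}\\0&1\end{smallmatrix}\right)$. This gives an equivalent RH problem on a circle and four rays. Its jumps are unimodular, are analytic on each arc, satisfy the cyclic product condition at the junctions, and tend to $I$ exponentially. The associated singular integral operator on $L^2$ is therefore Fredholm of index zero [Z]. It suffices to show that any row $(f_1,f_2)$ satisfying condition 1 and $(f_1,f_2)L_0E^{-1}e^{i\theta\sigma_3}=O(1/z)$ vanishes.

Let $n=\deg\theta$. For large $z$ with $0\le\pm\arg z\le\pi/(2n)$ we have $\pm\operatorname{Im}\theta\ge0$. So the factor $L_0$ may be dropped from the bound, and for large $z\in\mathbb C_\pm$,

$$|f_1|\le C|z|^{-1-\alpha}e^{\pm\operatorname{Im}\theta},\qquad|f_2|\le C|z|^{-1+\alpha}e^{\mp\operatorname{Im}\theta}.$$

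Thus $f_2(z)\overline{f_1(\bar z)}=O(z^{-2})$ in both half-planes, with an integrable singularity at $0$. Cauchy's theorem gives

$$0=\int_{\mathbb R}(f_{2,+}-f_{2,-})\overline{f_1}=\int_{\mathbb R}w|f_1|^2 .$$

Hence $f_1=0$ and $f_2$ is entire. For large $l$, the function $f_2(\lambda^{1/n})(1+\lambda)^{-l}$ is bounded and analytic in $\operatorname{Re}\lambda>0$, and it decays exponentially on the imaginary axis. Its logarithmic integral diverges, so it vanishes.

Along a segment, the off-diagonal entries in (2) are $O(e^{-c|z|})$ uniformly in $t$, even if the degree drops at an endpoint. So the jumps minus $I$ are smooth in $t$ in $L^2\cap L^\infty$, with any polynomial weight. The solution of the invertible integral equation is then smooth in $t$. As $a$ is arbitrary, the last assertion follows. ∎

Uniqueness gives the following symmetries.

* Adding a constant $c$ to $\theta$ replaces $\Phi$ by $e^{-ic\sigma_3}\Phi$. This changes neither $K_\theta$ nor $\omega$. Constants in $\dot\theta$ do not contribute to $\omega$.
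* $\Phi_{\theta^s}(z)=\Phi_\theta(sz)s^{\alpha\sigma_3}$. Hence $D_s(\theta)=D_1(\theta^s)$, and $\omega$ is invariant under $\theta\mapsto\theta^s$.
* If $\alpha=0$, translating $\theta$ translates $\Phi$ and $K_\theta$, and leaves $\omega$ and $\tau$ unchanged.
* $\Phi(z)=\sigma_1\overline{\Phi(\bar z)}\sigma_3$, so $K_\theta$ is real.
* For odd $\theta$, $\Phi(-z)=\sigma_1\Phi(z)\sigma_3$, so $K_\theta(-u,-v)=K_\theta(u,v)$.

For $\theta=z$ the solution is explicit. For a cylinder function $\mathcal Z$ set

$$v[\mathcal Z]=\sqrt{\pi z/2}\,\big(\mathcal Z_{\alpha-1/2}-i\mathcal Z_{\alpha+1/2},\ \mathcal Z_{\alpha-1/2}+i\mathcal Z_{\alpha+1/2}\big)^T .$$

The first column of $\Phi$ is $z^{-\alpha}v[J]$. The second is $\frac12z^\alpha v[H^{(1)}]$ in $\mathbb C_+$ and $-\frac12z^\alpha v[H^{(2)}]$ in $\mathbb C_-$. Indeed, for $\operatorname{Re}z\ge0$ the jump and the normalization follow from $2J=H^{(1)}+H^{(2)}$ and Hankel's expansions. The identity $H^{(1)}_\lambda(e^{i\pi}z)=-e^{-i\pi\lambda}H^{(2)}_\lambda(z)$ gives $\Phi(-z)=\sigma_1\Phi(z)\sigma_3$, which covers the left half-plane. At the origin $\Phi=o(1/z)$, which gives condition 1. Therefore $K_z$ is the kernel in (Q1).

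## 3. A differential identity

A dot denotes $d/dt$ along a segment in $\mathcal P$.

**Lemma 2.** Suppose $D_1(\theta)\ne0$. There is a unimodular $Y=I+O(1/z)$, analytic off $[-1,1]$, such that $X=Y\Phi$ is analytic across $(-1,1)$ and at most logarithmic at $\pm1$. If $\widehat\omega$ is defined by (3) with $YM$ in place of $M$, then

$$\frac d{dt}\log D_1(\theta)=\widehat\omega(\dot\theta)-\omega(\dot\theta).$$

*Proof.* Let $\psi=(-\phi_2,\phi_1)$, the second row of $\Phi^{-1}$. Then $D_1=\det(I-\mathsf k)$ on $L^2((-1,1),w\,du)$, where

$$\mathsf k(u,v)=\frac{\psi(v)\phi(u)}{2\pi i(u-v)} .$$

This kernel is entire, so the operator is trace class and smooth in $t$. The vector $f=(I-\mathsf k)^{-1}\phi$ extends to an entire function. Put

$$Y(z)=I+\frac1{2\pi i}\int_{-1}^1\frac{f(v)\psi(v)}{z-v}\,w(v)\,dv .$$

Then $Y\phi=\phi+\mathsf kf=f$. In $|z|<a$, with $a>1$, the second column of $\Phi$ is $\tilde\phi+h_a\phi$, where $\tilde\phi$ is analytic and $\psi\tilde\phi=1$. So the second column of $X$ is $(h_a-h_1)f$ plus an analytic function. This proves the claims about $X$. It also shows that $\det Y=\det X$ is entire, hence equal to $1$.

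The entire function $\mathcal U=\dot\Phi\Phi^{-1}$ equals $-i\dot\theta M\sigma_3M^{-1}+O(1/z)$, so it is a polynomial. Integrating over a large circle,

$$\dot{\mathsf k}(u,v)=\frac{\psi(v)(\mathcal U(u)-\mathcal U(v))\phi(u)}{2\pi i(u-v)}=\frac1{(2\pi i)^2}\oint\frac{\psi(v)\,\mathcal U(z)\,\phi(u)}{(z-u)(z-v)}\,dz .$$

The identity $\frac1{z-v}-\frac1{z-u}=\frac{v-u}{(z-u)(z-v)}$ gives $(I-\mathsf k)\frac f{z-\cdot}=Y(z)\frac\phi{z-\cdot}$. Hence

$$-\operatorname{tr}\big((I-\mathsf k)^{-1}\dot{\mathsf k}\big)=\frac{-1}{(2\pi i)^2}\oint\!\int_{-1}^1\frac{\psi(v)\,\mathcal U(z)Y(z)^{-1}f(v)}{(z-v)^2}\,w(v)\,dv\,dz=\big\langle\operatorname{tr}(\mathcal UY^{-1}Y')\big\rangle .$$

Since $Y^{-1}Y'=O(z^{-2})$, we may replace $\mathcal U$ by $-i\dot\theta M\sigma_3M^{-1}$. The result is $\widehat\omega-\omega$. ∎

## 4. A uniform steepest descent estimate

Let $r=\sqrt{z^2-1}\sim z$, cut along $[-1,1]$. Let $\eta=\sqrt{1-z^2}$ be the principal branch, so that $\eta=\mp ir$ in $\mathbb C_\pm$. Put $g=\eta q$ and $\varphi=z+r$. We may assume $c_0=0$, and then

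$$\theta-rq=\sum c_j\varphi^{-j}.\tag{5}$$

Fix $\delta$ and a constant $\kappa>0$. For $Q>0$ and $0<\rho\le\delta/20$, consider the following hypothesis.

**H$(Q,\rho)$.** We have $q(\pm1)\ge\kappa Q$, and $|q(z)/q(\pm1)-1|\le\delta/20$ for $|z\mp1|\le2\rho$. Moreover $\operatorname{Re}g\ge\kappa Q|\eta|$ on the four rays bounding the lens with vertices $\pm1$.

The radius $\rho$ may tend to zero, which is needed for Theorem B.

**Proposition 3.** Assume H$(Q,\rho)$ and $D_1(\theta)\ne0$. If $\varepsilon=1/(Q\sqrt\rho)$ is small enough, then for each $m\ge3$,

$$\frac d{dt}\big(\log D_1-\mathcal A\big)+\omega(\dot\theta)=\sum_{n=3}^{m-1}\Omega_n(\tilde q;\dot q)+O\big(\|\dot\theta\|\sqrt\rho\,\varepsilon^m\big).\tag{6}$$

Here $\tilde q=q-\alpha\,\eta^{-1}\operatorname{artanh}\eta$, which is analytic near $\pm1$. Each $\Omega_n$ is a fixed polynomial in $1/\tilde q(\pm1)$ and the Taylor coefficients of $\tilde q$ and $\dot q$ at $\pm1$. It is linear in $\dot q$ and homogeneous of degree $-n$ in $\tilde q$. Constants depend only on $d,\alpha,\delta,\kappa,m$.

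*Proof.* **Step 1: normalization.** Put

$$S=XL_1e^{-g\sigma_3}(1+\eta)^{\alpha\sigma_3}.$$

For real $|u|>1$ we have $g_++g_-=0$ and $(1+\eta_+)^\alpha(1+\eta_-)^\alpha=w$, so $S_+=S_-J^{-1}$ there. The only other jumps are on the rays. They are lower unipotent, with off-diagonal entry $(1+\eta)^{2\alpha}w^{-1}e^{-2g}=O(e^{-2\kappa Q|\eta|})$.

At infinity, up to exponentially small terms, $S=YMe^{-if\sigma_3}$ in $\mathbb C_+$ and $S=YMe^{-if\sigma_3}J$ in $\mathbb C_-$, where

$$f=\theta-rq-\alpha\arcsin(1/z)=O(1/z).$$

**Step 2: parametrices.** The matrix

$$N=\beta^{-\sigma_3}A,\qquad\beta=\Big(\frac{1+z}{1-z}\Big)^{1/4},\qquad A=\frac1{\sqrt2}\begin{pmatrix}1&i\\i&1\end{pmatrix},$$

has jump $J^{-1}$ on $|u|>1$ and no other jump. It tends to a constant $N_\infty$ in $\mathbb C_+$ and to $N_\infty J$ in $\mathbb C_-$.

Let $L^0$ be $L_1$ with $w$ replaced by $1$, and let $\tilde g=\eta\tilde q$. In the discs $|z\mp1|\le\rho$ we have $S=Xw^{\sigma_3/2}L^0e^{-\tilde g\sigma_3}$. Since $Q$ is large, H shows that $\tilde g^2$ is conformal in each disc. It is real on the real axis, and its argument is within $\delta/2$ of $\arg(1\mp z)$. On the boundary circles $|\tilde g|\ge c/\varepsilon$.

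As a function of $\lambda^2$, the unimodular matrix

$$\mathsf B(\lambda)=\begin{pmatrix}I_0(\lambda)&\frac i\pi K_0(\lambda)\\\pi i\lambda I_0'(\lambda)&-\lambda K_0'(\lambda)\end{pmatrix}$$

has jump $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ on the negative axis and is logarithmic at $0$. In the discs at $-1$ and $1$ respectively, put

$$P_-=\beta^{-\sigma_3}(\pi\tilde g)^{\sigma_3/2}\mathsf B(\tilde g)L^0e^{-\tilde g\sigma_3},\qquad P_+=\beta^{-\sigma_3}\sigma_2(\pi\tilde g)^{\sigma_3/2}\mathsf B(\tilde g)\sigma_3L^0e^{-\tilde g\sigma_3}.\tag{7}$$

The factors to the left of $\mathsf B$ are analytic and invertible, so $SP_\pm^{-1}$ is analytic in the discs. The Bessel expansions and the identity $\sigma_2A\sigma_3=A$ give, on the circles,

$$P_-N^{-1}\sim I+\sum_{n\ge1}\frac{\beta^{-\sigma_3}B_n\beta^{\sigma_3}}{\tilde g^n},\qquad P_+N^{-1}\sim I+\sum_{n\ge1}\frac{\beta^{-\sigma_3}\sigma_2B_n\sigma_2\beta^{\sigma_3}}{\tilde g^n}.\tag{8}$$

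After $m-1$ terms the remainder is $\beta^{-\sigma_3}O(\varepsilon^m)\beta^{\sigma_3}$. The constant matrix $B_n$ is diagonal for even $n$ and off-diagonal for odd $n$, and $B_1=-\frac i8\left(\begin{smallmatrix}0&1\\3&0\end{smallmatrix}\right)$. Let $V_n$ be the $n$th term of (8) on the circles and $0$ on the rays. It extends meromorphically into each disc, with a pole only at the centre.

Put $R=N_\infty SP_\pm^{-1}$ in the discs and $R=N_\infty SN^{-1}$ outside. Then $R\to I$ at infinity and $R_+=R_-V$ on $\Gamma=\Gamma_-\cup\Gamma_+$. Here $\Gamma_\pm$ consists of the clockwise circle about $\pm1$, on which $V=P_\pm N^{-1}$, and the two rays attached to it.

**Step 3: a weighted small norm estimate.** If $\rho$ is small, $V-I$ need not be small. On $\Gamma_\pm$ put

$$W=\rho^{\mp\sigma_3/4},\qquad\ell=\sqrt{|z\mp1|/\rho}\ \ge1,\qquad\|\mathsf f\|_*=\|e^{\ell}\,\mathsf fW^{-1}\|_{L^2(\Gamma)} .$$

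Say that a matrix function $v$ has *size* $a$ if $|WvW^{-1}|\le ae^{-2\ell}$. The matrix $W\beta^{-\sigma_3}$ and its inverse are $O(\sqrt\ell)$ on $\Gamma$. So on the rays $W(V-I)W^{-1}=O(\ell e^{-2\kappa\ell/\varepsilon})$. Together with (8), this shows that $V_n$ has size $O(\varepsilon^n)$ and that $V-I-\sum_{n<m}V_n$ has size $O(\varepsilon^m)$.

Let $\mathsf C$ be the Cauchy transform on $\Gamma$, with boundary value $\mathsf C_-$. We claim that, for $v$ of size $a$ and uniformly in $\rho$,

$$\|v\|_*\le Ca\rho^{1/4},\qquad\int_\Gamma|z^j\mathsf f|\,|dz|\le C_j\rho^{1/4}\|\mathsf f\|_*,\qquad\|(\mathsf C_-\mathsf f)v\|_*\le Ca\|\mathsf f\|_* .\tag{9}$$

The first two bounds follow from $|W^{\pm1}|\le\rho^{-1/4}$, $\|z^je^{-\ell}\|_2\le C_j\rho^{1/2}$ and Cauchy–Schwarz. For the third, it suffices to show $\|e^{-\ell}(\mathsf C_-\mathsf f)W^{-1}\|_2\le C\|\mathsf f\|_*$. On $\Gamma_\pm$, split $\mathsf C_-\mathsf f$ into the integrals over $\Gamma_\pm$ and over $\Gamma_\mp$.

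* In the first integral, $W$ is constant and passes inside. The norm of the Cauchy operator on $L^2(\Gamma_\pm)$ is independent of $\rho$, by scaling.
* The second integral is pointwise $O(\|\mathsf f\|_2)$, because $\int_{\Gamma_\mp}|u-z|^{-2}|du|\le C$. After multiplication by $W^{-1}$ it is $O(\rho^{-1/2}\|\mathsf f\|_*)$. The factor $\|e^{-\ell}\|_2=O(\rho^{1/2})$ cancels this loss.

This proves (9). For small $\varepsilon$ the Neumann series therefore converges, and by uniqueness

$$R=I+\mathsf C\sum_{n\ge1}\mathsf f_n,\qquad\mathsf f_1=V-I,\qquad\mathsf f_{n+1}=(\mathsf C_-\mathsf f_n)(V-I).$$

Insert the expansion of $V$ and collect terms by total order. This gives $R=I+\sum_{n<m}R_n+R^{[m]}$. By (9), each coefficient at infinity is $O(\sqrt\rho\,\varepsilon^n)$ for $R_n$ and $O(\sqrt\rho\,\varepsilon^m)$ for $R^{[m]}$.

The $R_n$ are computed by residues. Outside the discs they are rational, with poles only at $\pm1$. Their coefficients are polynomials in $1/\tilde q(\pm1)$ and the Taylor coefficients of $\tilde q$, homogeneous of degree $-n$. They are diagonal for even $n$ and off-diagonal for odd $n$. Using $\beta^{\pm2}=(1\pm z)/\eta$ and summing the principal parts of $V_1$,

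$$R_1=-\frac i8\begin{pmatrix}0&\dfrac1{\tilde q(-1)(z+1)}\\\dfrac1{\tilde q(1)(z-1)}&0\end{pmatrix},\qquad\tilde q(\pm1)=q(\pm1)-\alpha .\tag{10}$$

**Step 4: evaluation of $\widehat\omega$.** At infinity in $\mathbb C_+$ we have $YM=N_\infty^{-1}RNe^{if\sigma_3}$. Direct computation, using (5), gives

$$\operatorname{tr}(N^{-1}N'\sigma_3)=0,\qquad N\sigma_3N^{-1}=-\frac Zr,\quad Z=\begin{pmatrix}0&z-1\\z+1&0\end{pmatrix},\qquad f'=\frac1r\Big(\frac\alpha z-\sum jc_j\varphi^{-j}\Big).$$

Also $\langle T_l\varphi^{-j}/r\rangle=\frac12\delta_{jl}$ for $j,l\ge1$, and $\dot\theta/r=\dot q+O(1/z)$. Therefore

$$\widehat\omega(\dot\theta)=-\sum jc_j\dot c_j+2\alpha\dot q(0)+i\big\langle\dot q\operatorname{tr}(R^{-1}R'Z)\big\rangle .$$

By Step 3, the last term is $\sum_{n<m}\Omega_n+O(\|\dot\theta\|\sqrt\rho\,\varepsilon^m)$, where $\Omega_n$ comes from the terms of order $n$ in $R^{-1}R'$. For even $n$ those terms are diagonal, so $\Omega_n=0$. Finally (10) gives

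$$\Omega_1=-\frac18\sum_\pm\frac{\dot q(\pm1)}{q(\pm1)-\alpha}.$$

Now Lemma 2 yields (6). ∎

## 5. Proof of Theorem A and the Corollary

**Lemma 4.** (i) Given $\nu$, there are $\delta,\kappa,\rho$ such that every $\theta\in\mathcal C_\nu$ satisfies H$(\|\theta\|,\rho)$.

(ii) For $\theta\in\mathcal P$ and $a\in\mathbb R$, there is $\nu$ such that $\theta(s(z+a))\in\mathcal C_\nu$ for all large $s$. This is locally uniform among polynomials of a given degree.

*Proof.* (i) We have $p=r(rq)'=zq+(z^2-1)q'$. So $q(\pm1)=\pm p(\pm1)\ge\nu\|\theta\|$. Since $|q'|\le C\|\theta\|$ near $\pm1$, the first part of H holds for small fixed $\rho$.

Let $z=u+iv$ with $u>1$ and $0\le v\le(u-1)\tan\delta$. Then

$$\Big|\frac{p(z)}z-\frac{p(u)}u\Big|\le C\delta\sum|c_j|u^{j-1},\qquad|\arg(z/r)|\le\delta .$$

For $\delta$ small in terms of $\nu$ and $d$, it follows that $\operatorname{Re}(rq)'\ge c\|\theta\|\sqrt{u/(u-1)}$. Integrate vertically from the real axis, where $rq$ is real, up to the ray. This gives $\operatorname{Re}g=\operatorname{Im}(rq)\ge\kappa\|\theta\||\eta|$ on the upper right ray. The other rays follow by conjugation and by the map $\theta\mapsto-\theta(-z)$, which preserves $\mathcal C_\nu$.

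(ii) Let $n=\deg\theta$. Then $s^{-n}\theta(s(z+a))$ tends to a positive multiple of the increasing polynomial $\vartheta=(z+a)^n$. The identities $T_j=rU_{j-1}+\varphi^{-j}$ and $\varphi^{-j}=\frac1\pi\int_{-1}^1\frac{U_{j-1}(v)\sqrt{1-v^2}}{z-v}dv$ show that, for $\vartheta$,

$$p(z)=r\vartheta'(z)+\frac1\pi\int_{-1}^1\frac{\vartheta'(v)\sqrt{1-v^2}}{z-v}\,dv .$$

So $p(u)/u>0$ for $|u|\ge1$. As $\deg p=n$, we get $p(u)/u\ge c|u|^{n-1}$. Such a bound persists under small perturbations of degree at most $n$. ∎

*Proof of Theorem A.* Put $\Delta=\log D_1-\mathcal A$. Let $\vartheta_0,\vartheta_1\in\mathcal C_\nu$ have large norms $Q_0,Q_1$, and let $\vartheta_t$ be the segment joining them. On $\mathcal C_\nu$ we have $\nu\|\theta\|\le q(1)\le d\|\theta\|$, and $q(1)$ is linear in $\theta$. Hence $\|\vartheta_t\|\asymp(1-t)Q_0+tQ_1$.

By (6) and Lemma 1, the logarithmic derivative of $D_1(\vartheta_t)$ is bounded on the set where $D_1(\vartheta_t)\ne0$. So positivity of $D_1$ propagates along the segment. By (Q1), $D_1(\lambda z)>0$ for large $\lambda$. Hence $D_1>0$ at every element of $\mathcal C_\nu$ of large norm.

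Integrating (6) with $m=3$ gives

$$\Big|\Delta(\vartheta_1)-\Delta(\vartheta_0)+\int_{[\vartheta_0,\vartheta_1]}\omega\Big|\le C\int_0^1\frac{(Q_0+Q_1)\,dt}{((1-t)Q_0+tQ_1)^3}\le\frac{C'}{\min(Q_0,Q_1)^2}.\tag{11}$$

Take any $\theta\in\mathcal P$ and apply (11) to $sz$ and $\theta^s$. By (Q1), $\Delta(sz)=\chi_\alpha-\alpha^2\log s+o(1)$. Since $\omega$ is scale invariant,

$$\log\tau(\theta)=\chi_\alpha-\lim_{s\to\infty}\big(\Delta(\theta^s)+\alpha^2\log s\big).\tag{12}$$

In particular

$$\tau(\theta^s)=s^{\alpha^2}\tau(\theta).\tag{13}$$

Next apply (11) to the dilates of any two elements of $\mathcal P$, and use (12). This shows that the integral of $\omega$ over any segment is the increment of $\log\tau$. Thus $\omega=d\log\tau$, and (11) bounds the increment of $\Delta+\log\tau$.

Now take $\vartheta_1=\theta\in\mathcal C_\nu$ and $\vartheta_0=\lambda z$, and let $\lambda\to\infty$. By (Q1) and (13),

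$$\Delta(\theta)+\log\tau(\theta)=\chi_\alpha+O(\|\theta\|^{-2}).\tag{14}$$

For the higher terms, apply (6), with $m+1$ in place of $m$, along the ray $\lambda\theta$, $\lambda\ge1$. Expand each $\Omega_n$ in the bounded perturbation $\tilde q-q$. This is uniform because $q(\pm1)\ge\nu\|\theta\|$. We obtain

$$\frac d{d\lambda}(\Delta+\log\tau)(\lambda\theta)=-\sum_{n=2}^{m-1}n\lambda^{-n-1}\mathcal E_n(q)+O\big(\lambda^{-m-1}\|\theta\|^{-m}\big),$$

which defines $\mathcal E_n$ with the stated structure. Integrate over $[1,\infty)$ and use (14) at infinity. ∎

*Proof of the Corollary.* Combine Theorem A with Lemma 4(ii), (13) and the symmetries in §2. We have $\|\theta^s\|\asymp s^{d}$, and each $\mathcal E_n$ becomes a rational function of $s$ of order $O(s^{-nd})$. ∎

*Identification of $\tau$.* We may assume $\theta(0)=0$. By (13), $\tau(\theta+xz)=x^{\alpha^2}\tau(z+\theta(z/x))$ for $x>0$. On the upper rays $\operatorname{Im}\theta(z/x)\ge-C$, uniformly in $x$. So, as $x\to+\infty$, the jumps for the phases $z+t\theta(z/x)$ converge to those for $z$, in the norms of Lemma 1 and uniformly in $t\in[0,1]$. The direction $\dot\theta=\theta(z/x)$ tends to $0$. Hence $\tau(\theta+xz)\sim x^{\alpha^2}$.

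Finally, $\partial_x\log\tau=\omega(z)=2i(M_1)_{11}$. By (Q3), $\tau(\theta_x)=F(x)$ in the case (4).

## 6. Proofs of Theorems B and C

From now on we are in the case (4), and $\delta=\pi/(2d)$.

### 6.1 Explicit formulas

For the odd polynomial $\theta_x^s$, write

$$q=\gamma+\sum_{j=1}^k\gamma_j(z^2-1)^j,\qquad\Lambda=s^d .$$

Only $\gamma$ depends on $x$. For odd $j$, the mean of $U_{j-1}(\cos t)$ over $[0,\pi]$ is $1$. Therefore

$$\gamma=q(\pm1)=\sum jc_j=s(x+\mu(s)).$$

For odd $j$ we also have $zT_j'=jT_j+2j\sum_{l<j,\ l\text{ odd}}T_l$. Since $s\partial_s\theta^s=z(\theta^s)'$, this gives $s\partial_s\big(\frac12\sum jc_j^2\big)=\big(\sum jc_j\big)^2$. Hence

$$\mathcal A(\theta_x^s)=-\mathcal S(s,x)-\tfrac14\log\gamma .\tag{15}$$

For the phase $z^{2n+1}=(1+r^2)^{n+1/2}$, (5) shows that the coefficient of $r^{2j+1}$ in $rq$ is $\binom{n+1/2}{n-j}>0$. Also $3\binom{n+1/2}{n-1}=2n\binom{n+1/2}n$. By linearity, for large $s$,

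$$0<\gamma_j\asymp\Lambda\quad(1\le j\le k),\qquad3\gamma_1=s^2\mu'(s),\qquad\gamma=y\,\big(s^2\mu'(s)/2\big)^{1/3}.\tag{16}$$

On the upper right ray, $\delta/2\le\arg r\le\delta$. Using symmetry, we conclude that for $\gamma\ge0$, on all four rays,

$$\operatorname{Re}g\ge\sin(\delta/2)\big(\gamma|\eta|+\gamma_1|\eta|^3\big).\tag{17}$$

### 6.2 Proof of Theorem B(a)

Suppose first that $\gamma\ge\Lambda$. For $|u|\ge1$,

$$p(u)/u=\gamma+\sum_{j\ge1}(2j+1)\gamma_j(u^2-1)^j\ge c(\gamma+\Lambda u^{2k}).$$

Also $c_1=O(\gamma)$, and $c_j=O(\Lambda)$ for $j>1$. So $\theta_x^s$ lies in a fixed cone $\mathcal C_\nu$. Theorem A and (15) give the claim with error $O(\Lambda^{-2})$.

Now let $0<\gamma\le\Lambda$. By (16) and (17), H$(\gamma,\rho)$ holds with $\rho=c\gamma/\Lambda$ for a small fixed $c$. Then $\varepsilon^2\asymp\Lambda/\gamma^3\asymp y^{-3}$, which is small for $y\ge y_0$. Vary $x$ at fixed $s$, with $\gamma$ as the parameter, so that $\dot\theta=z$. Positivity of $D_1$ propagates from $\gamma=\Lambda$ as in §5. By (6) with $m=3$,

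$$\partial_\gamma\big(\Delta(\theta_x^s)+\log F(x)\big)=O(\Lambda\gamma^{-4}).$$

Integrating from $\Lambda$ down to $\gamma$ adds an error $O(\Lambda\gamma^{-3})=O(y^{-3})$. ∎

### 6.3 The soft edge regime

**Lemma 5.** For each fixed $y_1>0$, $\log D_s(\theta_x)=2\log F_2(-y)+o(1)$ as $s\to\infty$, uniformly for $y\le y_1$.

*Proof.* It suffices to treat sequences with $y\to y_\infty\in[-\infty,y_1]$. Along such a sequence $x\to-\infty$, so $b=b(x)\to\infty$. Put

$$n=2\big(b^2\mu'(b)/2\big)^{2/3},\qquad y'=n(s/b-1).$$

Recall that $y=(\mu(s)-\mu(b))(2s/\mu'(s))^{1/3}$. If $s/b\to1$, then $y=(1+o(1))y'$. If $s/b$ stays away from $1$, then $y$ and $y'$ both diverge, with the same sign. Hence $y'\to y_\infty$.

We analyse the model problem for the phase $\theta_x^b$, for which $\gamma=0$. In this proof $\Lambda=b^d\asymp n^{3/2}$ and $K=K_{\theta_x^b}$. Thus $D_s(\theta_x)$ is the determinant of $I-K$ on $(-s/b,s/b)$.

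The even polynomial $q$ is the polynomial part of $\theta_x^b/r$, and the nonzero Laurent coefficients of $1/r$ are positive. So the coefficients of $z^2,z^4,\dots,z^{2k}$ in $q$ are positive and of order $\Lambda$. Since $q(1)=0$,

$$g(u)\le-c\Lambda(1-u^2)^{3/2},\qquad-1<u<1.\tag{18}$$

The matrix $S=\Phi L_1e^{-g\sigma_3}$ has the jumps and normalization of §4, Step 1, and the additional jump $\left(\begin{smallmatrix}1&e^{2g}\\0&1\end{smallmatrix}\right)$ on $(-1,1)$. In discs of small fixed radius $\rho$ about $\pm1$, the function

$$\xi=\big(-\tfrac32g\big)^{2/3}=(1-z^2)\Big(\frac{3q}{2(z^2-1)}\Big)^{2/3}$$

is conformal. By (16), $\xi=n(1\mp z)(1+O(1\mp z))$, uniformly.

Let $\mathsf a=\frac12(i\operatorname{Bi}\pm\operatorname{Ai})$ in $\mathbb C_\pm$, and put

$$\mathsf A=\sqrt{2\pi}\begin{pmatrix}\operatorname{Ai}&\mathsf a\\-i\operatorname{Ai}'&-i\mathsf a'\end{pmatrix}.$$

This matrix is unimodular and has jump $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ on $\mathbb R$. Define $P_\pm$ by (7), with $\xi^{\sigma_3/4}\mathsf A(\xi)$ in place of $(\pi\tilde g)^{\sigma_3/2}\mathsf B(\tilde g)$, and define $R$ as before.

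The Airy expansions give $P_\pm N^{-1}=I+O(1/\Lambda)$ on the circles. By (17) and (18), all other jumps of $R$ are exponentially close to $I$. The contour is fixed and the jumps are analytic. Standard small norm theory therefore gives $R=I+O(1/\Lambda)$ uniformly.

We now read off $\phi$ in two regions.

* In a fixed complex neighbourhood of $[-1+\rho/4,1-\rho/4]$ we have $\phi=O(|e^{g}|)=O(e^{-c\Lambda})$. By Cauchy's estimate, $\phi'=O(e^{-c\Lambda})$ on this interval.
* For $|u+1|\le\rho/2$,
$$\phi(u)=\sqrt{2\pi}\,H(u)\binom{\operatorname{Ai}(\xi(u))}{-i\operatorname{Ai}'(\xi(u))},\qquad H=N_\infty^{-1}R\,(\xi^{1/4}/\beta)^{\sigma_3}.$$
Here $H$ is analytic and unimodular, and $H$, $H^{-1}$, $H'$ are $O(n^{1/4})$. Hence $H(v)^{-1}H(u)=I+O(n^{1/2}|u-v|)$.

The disc at $+1$ is covered by the symmetry $\phi(-u)=\sigma_1\phi(u)$.

Write $u=-1+a/n$ and $v=-1+a'/n$, with $a,a'\in[-y_1-1,n]$. If both points are within $\rho/2$ of $-1$, the formulas above give

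$$\frac{K(u,v)}n=\frac{\xi(u)-\xi(v)}{a-a'}K_{\rm Ai}(\xi(u),\xi(v))+O(n^{-1/2}e^{-a-a'}),\qquad\frac{K(u,-v)}n=O(n^{-1/2}e^{-a-a'}),$$

where $K_{\rm Ai}$ is the Airy kernel. Otherwise $K(u,\pm v)=O(e^{-c\Lambda})$. Indeed, either both arguments lie in $[-1+\rho/4,1-\rho/4]$, or one of them does and they are at least $\rho/4$ apart. This bound is also $O(n^{-1}e^{-a-a'})$, because $n=o(\Lambda)$.

Split $(-s/b,s/b)$ at $0$ and use $K(-u,-v)=K(u,v)$. The operator becomes a $2\times2$ block kernel on $(-y',n)$. This kernel is bounded by $Ce^{-a-a'}$ and converges pointwise to $K_{\rm Ai}\oplus K_{\rm Ai}$. Hadamard's inequality and dominated convergence in the Fredholm series give $D_s(\theta_x)\to F_2(-y_\infty)^2>0$. ∎

### 6.4 Matching the two regimes

Combine Theorem B(a), (Q2) and the last identity in (16). This gives

$$\log D_s(\theta_x)-2\log F_2(-y)=\mathcal H(s,x)+o(1)\qquad\text{as }\min(s,y)\to\infty.\tag{19}$$

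Fix $y_1$ and let $x\to-\infty$ with $0\le y\le y_1$. Then $s/b\to1$ uniformly. Since $x+\mu(b)=0$,

$$\mathcal S(s,x)-\mathcal S(b,x)=\int_b^s\frac u{\mu'(u)}(x+\mu(u))^2\mu'(u)\,du=(1+o(1))\frac{s(x+\mu(s))^3}{3\mu'(s)}=\frac{y^3}6+o(1).$$

Therefore

$$\mathcal H(s,x)=\mathcal H(b,x)+o(1)\qquad\text{uniformly for }0\le y\le y_1.\tag{20}$$

For each large negative $x$, choose $s>b$ with $y=y_1$. By Lemma 5, the left side of (19) tends to $0$ as $x\to-\infty$. By (19) and (20), $\limsup_{x\to-\infty}|\mathcal H(b,x)|$ is then bounded by a quantity that tends to $0$ as $y_1\to\infty$. This $\limsup$ does not depend on $y_1$, so

$$\mathcal H(b(x),x)\to0\qquad(x\to-\infty).$$

This is the first formula of Theorem C. If all $t_j=0$, then $\mu(s)=\binom{2k}ks^{2k}$, and

$$\mathcal S(b,x)=\frac{k^2x^2b^2}{(k+1)(2k+1)},\qquad\frac{b^2\mu'(b)}2=kb|x|.$$

These give the second formula. ∎

By (20), we now have $\mathcal H(s,x)\to0$ uniformly for $0\le y\le y_1$. So Lemma 5 proves Theorem B(b) uniformly for $y\le y_1$. By (19), the error for $y\ge y_1$ is arbitrarily small once $y_1$ and $s$ are large. This proves Theorem B(b). ∎
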